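\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cone}[1]{\langle #1\rangle}

\title{Orbit spaces of small tori: short proofs and a threefold example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give elementary proofs of the three theorems of A'Campo-Neuen and
Hausen on orbit spaces of small tori. A quadrilateral, a triangle and a
segment in the plane define a toric threefold with enough effective
invariant Cartier divisors that embeds in no smooth toric variety. This
threefold is also a $\CC^*$-quotient of a quasiaffine toric fourfold. We
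prove every entry of their quasiprojectivity table, including those they
quote. In particular we prove the Kleinschmidt--Sturmfels projectivity
theorem for Picard number three without classifying fans.
\end{abstract}

\maketitle

\section{Results}

Varieties are complex and separated, and toric varieties are normal. A
\emph{geometric quotient} is a good quotient whose fibres are the orbits.
Put $\TT^n=(\CC^*)^n$. A toric variety has \emph{enough effective
invariant Cartier divisors} if it is covered by affine complements of such
divisors. We prove Theorems 1--3 of A'Campo-Neuen and Hausen \cite{AH},
the last two in a stronger form.

\begin{theorem}\label{T1}
Let a torus $T$ act diagonally on $\CC^n$, and let $X\subset\CC^n$ be a
$\TT^n$-invariant open subset with a geometric quotient $X\to X/T$. In the
following table, $+$ means that $X/T$ is always quasiprojective, and $-$
means that it need not be.
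\[
\begin{array}{c|ccc}
\dim T & X/T\text{ complete, action free} & X/T\text{ complete}
       & X/T\text{ arbitrary}\\ \hline
1&+&+&+\\
2&+&+&-\\
3&+&-&-\\
4&-&-&-
\end{array}
\]
\end{theorem}

\begin{theorem}\label{T2}
\textup{(i)} There is an action of a $2$-dimensional torus on a
$5$-dimensional quasiaffine toric variety with a complete nonprojective
geometric quotient.

\textup{(ii)} For every $n\ge4$ there is an action of $\CC^*$ on an
$n$-dimensional quasiaffine toric variety with a nonquasiprojective
geometric quotient.
\end{theorem}

\begin{theorem}\label{T3}
There are a toric threefold $Y$ with enough effective invariant Cartier
divisors and a curve $\Gamma\cong\PP^1$ in $Y$ such that every morphism
from $Y$ to a simplicial toric variety contracts $\Gamma$. In particular
$Y$ has no embedding, equivariant or not, into a smooth toric variety.
\end{theorem}

Dimension three is minimal here, since toric surfaces are quasiprojective.

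\subsection*{Previous proofs}
In \cite{AH}, the nonembedding theorem and the case $n=5$ of
Theorem~\ref{T2}(ii) come from a fourfold with nine rays and five maximal
cones, found with computer help. The proof uses the quotient presentations
of Cox and Kajiwara, in dimensions nine and seven, a general criterion for
$k$-divisoriality, and the embedding results of \cite{Ha}. I know of no
later simplification.

The table combines results of Bia\l ynicki-Birula and \'Swi\c ecicka (see
\cite{AH}), Kleinschmidt \cite{Kl}, Kleinschmidt and Sturmfels \cite{KS},
and Oda \cite{Oda} with two entries proved in \cite{AH}. The complete case
with $\dim T=2$ has a short later proof by Rossi and Terracini \cite{RT},
following Berchtold and Hausen \cite{BH}. The hardest entry is the $+$ for
$\dim T=3$, which says that smooth complete toric varieties of Picard
number at most three are projective. The proof in \cite{KS} is a long case
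analysis. Choi and Park \cite{CP}, who note that not all of its cases are
written out, give a complete proof using wedge operations, a
classification of the fans, and Shephard diagrams.

\subsection*{What is new}
\begin{enumerate}
\item The threefold $Y$ (Section~\ref{sY}) has six rays and three maximal
cones. One $3\times6$ table and one linear relation give
Theorems~\ref{T2}(ii) and~\ref{T3}, one dimension lower than in \cite{AH}.
No divisoriality criterion or embedding theorem is used.
\item The proof of the Kleinschmidt--Sturmfels theorem
(Section~\ref{sKS}) reduces the problem to a single $3\times3$ matrix. It
uses no classification of fans and no bound on the number of primitive
collections.
\end{enumerate}
Sections~\ref{sOda} and~\ref{sW} streamline known ideas. They are included
so that all three theorems rest only on textbook toric geometry and
Helly's theorem in the plane.

\section{Two standard facts}

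We write $\cone{v_1,\dots,v_r}$ for the cone spanned by $v_1,\dots,v_r$.
Let $Z$ be the toric variety of a fan $\Sigma$ in a lattice $N$, with
affine charts $Z_\sigma$ and orbits $O_\sigma$. The letter $v$ runs over
the primitive ray generators, and $D_v$ is the corresponding prime
divisor. See \cite{CLS} for background.

\subsection*{Sections}
Every line bundle on $Z$ has the form
$L_\varphi=\mathcal O(\sum\varphi(v)D_v)$, where $\varphi$ is integral
linear on each cone. Its space of global sections has a basis of torus
eigenvectors $s_m$, indexed by the integral linear forms $m$ with
$m(v)\le\varphi(v)$ for all $v$. The divisor of $s_m$ is
$\sum(\varphi-m)(v)D_v$, and $s_m$ is nonzero at a point of $O_\sigma$ if
and only if $m=\varphi$ on $\sigma$ \cite[\S\S4.2--4.3]{CLS}.

\subsection*{Lifts}
Let $\pi\colon N'\to N$ be a surjection of lattices, and choose a preimage
$v'$ of each $v$. Suppose that for each $\sigma\in\Sigma$ the map $\pi$ is
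injective on the span of $\sigma'=\cone{v':v\in\sigma}$. This is automatic
if $\Sigma$ is simplicial. Then the $\sigma'$ form a fan, and its toric
variety $Z'$ has $Z$ as geometric quotient by the torus
$\ker\pi\otimes\CC^*$. Indeed, the preimage of $Z_\sigma$ is
$Z'_{\sigma'}$, its invariant regular characters are those of $Z_\sigma$,
and the fibres of $O_{\sigma'}\to O_\sigma$ are single orbits. Moreover,
$Z'$ is quasiaffine if
\begin{equation}\label{qa}
\text{for each maximal $\sigma$, some linear form is zero on $\sigma'$ and
positive on all other $v'$.}
\end{equation}
In that case every $\sigma'$, including $\{0\}$, is a face of the cone
spanned by all the $v'$, so $Z'$ is open in the affine toric variety of
that cone.

If $\Sigma$ is simplicial and its $n$ ray generators generate $N$, we can
lift them to the standard basis of $\ZZ^n$. This is Cox's construction. It
presents $Z$ as the geometric quotient of a $\TT^n$-invariant open subset
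of $\CC^n$ by a subtorus of dimension $n-\dim Z$. The action is free if
$Z$ is smooth \cite[\S5.1]{CLS}.

\section{The threefold: Theorems \ref{T3} and \ref{T2}(ii)}\label{sY}

Use coordinates $x,y,z$ on $\ZZ^3$. Let $v_i=(p_i,1)$, where
\[
p_1=(-2,0),\quad p_2=(-1,0),\quad p_3=(0,-1),\quad p_4=(0,-2),\quad
p_5=(3,4),\quad p_6=(1,1),
\]
and put
\[
Q=\cone{v_1,v_2,v_3,v_4},\qquad A=\cone{v_3,v_4,v_5},\qquad
B=\cone{v_1,v_6}.
\]
\begin{center}
\begin{tikzpicture}[scale=0.72]
\draw[dotted] (-2.6,0)--(3.2,0) (0,-2.4)--(0,4);
\draw[fill=black!10] (-2,0)--(-1,0)--(0,-1)--(0,-2)--cycle;
\draw[fill=black!25] (0,-1)--(0,-2)--(3,4)--cycle;
\draw[very thick] (-2,0)--(1,1);
\foreach \a/\b in {-2/0,-1/0,0/-1,0/-2,3/4,1/1} \fill (\a,\b) circle (2pt);
\node[above left] at (-2,0) {$p_1$};
\node at (-0.45,-0.15) {$p_2$};
\node at (0.95,-1.05) {$p_3$};
\draw[very thin] (0.65,-1)--(0,-1);
\node[right] at (0,-2.1) {$p_4$};
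\node[right] at (3,4) {$p_5$};
\node[above] at (0.9,1) {$p_6$};
\node at (-1.4,-1.3) {$Q$};
\node at (2.1,1.1) {$A$};
\node at (-0.7,0.9) {$B$};
\end{tikzpicture}
\end{center}
These cones generate a fan. Indeed, $Q$ lies in $\{x\le0,\ y\le0\}$, while
$A$ lies in $\{x\ge0\}$ and $B$ in $\{y\ge0\}$. Hence
$Q\cap A=\cone{v_3,v_4}$ and $Q\cap B=\cone{v_1}$, and these are common
faces. The form $5x-3y-3z$ is nonnegative on $A$ and negative at $v_1$ and
$v_6$, so $A\cap B=\{0\}$.

Let $Y$ be the toric variety of this fan. Choose points $q_A\in O_A$ and
$q_B\in O_B$. The wall $Q\cap A$ between two three-dimensional cones gives
an invariant curve $\Gamma\cong\PP^1$ through $q_A$.

\subsection*{Divisors and the quotient presentation}
Let $h$ be the function equal to $0$ on $Q$, to $x$ on $A$, and to $x+2z$
on $B$. These formulas agree on the overlaps, and we have the following
values.
\[
\begin{array}{c|cccccc}
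       &v_1&v_2&v_3&v_4&v_5&v_6\\ \hline
h      &0&0&0&0&3&3\\
h-x    &2&1&0&0&0&2\\
x+2z-h &0&1&2&2&2&0
\end{array}
\]
The rows are the coefficients of three effective invariant Cartier
divisors, whose complements are $Y_Q$, $Y_A$ and $Y_B$. So $Y$ has enough
effective invariant Cartier divisors.

Now lift $v_i$ to $(v_i,h(v_i))\in\ZZ^4$. This is allowed because $h$ is
linear on each cone. If we read $h$ as the fourth coordinate, the same
table is condition \eqref{qa}. Hence $Y=U/\CC^*$ for a quasiaffine toric
fourfold $U$.

\subsection*{The obstruction}

\begin{lemma}\label{triv}
A line bundle on $Y$ that is generated by global sections at both $q_A$
and $q_B$ is trivial.
\end{lemma}

\begin{proof}
Write the bundle as $L_\varphi$. There are two linear forms bounded above
by $\varphi$, one equal to $\varphi$ on $A$ and one equal to $\varphi$ on
$B$. Subtracting the first, we may assume that $\varphi\ge0$ and that
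$\varphi=0$ on $A$. Call the second form $m$.

On $Q$, the function $\varphi$ is linear and vanishes at $v_3,v_4$, so it
is a multiple of $x$. Thus $\varphi(v_1)=2\varphi(v_2)$. For
$e=(0,0,1)=2v_2-v_1$ we get
\[
m(e)=2m(v_2)-m(v_1)\le 2\varphi(v_2)-\varphi(v_1)=0 .
\]
Also $m(v_4)\le0$ and $m(v_5)\le0$, whereas $m(v_6)=\varphi(v_6)\ge0$. But
\[
6v_6=3e+v_4+2v_5 .
\]
So $m$ vanishes on the linearly independent vectors $e,v_4,v_5$, and
$m=0$. Then $\varphi$ vanishes at $v_1$ and $v_6$, hence also at $v_2$.
Thus $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $f\colon Y\to Z$ be any morphism to a simplicial toric variety. Choose
cones $\sigma,\tau$ with $f(q_A)\in Z_\sigma$ and $f(q_B)\in Z_\tau$. Since
they meet in a common face, there is an integral linear form $m$ that is
$\le0$ on $\sigma$, is $\ge0$ on $\tau$, and vanishes on each of them
exactly along $\sigma\cap\tau$. Put
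\[
\varphi(v)=\max(0,m(v))\quad\text{if }v\in\sigma\cup\tau,
\qquad
\varphi(v)=1+|m(v)|\quad\text{otherwise}.
\]
As $Z$ is simplicial, these values define a line bundle $L_\varphi$ once
we multiply $\varphi$ and $m$ by a suitable positive integer. Its section
$s_0$ is nonzero exactly on $Z_\sigma$, and its section $s_m$ is nonzero
on $Z_\tau$.

By Lemma~\ref{triv}, $f^*L_\varphi$ is trivial. So $f^*s_0$ is a regular
function on $Y$. It is constant on $\Gamma$ and nonzero at
$q_A\in\Gamma$. Hence $f(\Gamma)$ lies in the affine variety $Z_\sigma$,
and is a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
Taking projective spaces as targets in Theorem~\ref{T3} shows that $Y$ is
not quasiprojective. Hence neither is
$(U\times\CC^{n-4})/\CC^*=Y\times\CC^{n-4}$.
\end{proof}

These quotients also fail to be $2$-divisorial, as in
\cite[\S4]{AH}. Indeed, by Lemma~\ref{triv} an effective Cartier divisor
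on $Y$ that misses $q_A$ and $q_B$ is principal. It therefore misses
$\Gamma$, and its complement is not affine.

\section{The negative entries and Theorem \ref{T2}(i)}\label{sOda}

We use Oda's fan \cite[Proposition~9.4]{Oda}, its six-ray variant from
\cite{AH}, and the usual cyclic inequality. Indices in this section are
taken modulo $3$.

\begin{lemma}\label{cyc}
Suppose that a fan has six distinct ray generators $a_i,b_i$, possibly
among others, with $b_i-a_i$ independent of $i$. If it contains the three
cones $\tau_i=\cone{b_i,a_{i+1}}$, then its toric variety is not
quasiprojective.
\end{lemma}

\begin{proof}
Otherwise a high power $L_\varphi$ of an ample bundle has, for each $i$, a
section that vanishes on $D_{a_i}$ but not at a chosen point of
$O_{\tau_i}$. The sections vanishing on $D_{a_i}$ form a torus-stable
space, so we may take this section to be some $s_{m_i}$. Then
\[
\varphi(b_i)+\varphi(a_{i+1})=m_i(b_i+a_{i+1})=m_i(a_i+b_{i+1})
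<\varphi(a_i)+\varphi(b_{i+1}).
\]
Summing over $i$ gives a contradiction.
\end{proof}

Start with the fan of $\PP^3$, with ray generators $a_1,a_2,a_3,c$ of sum
zero, and put $b_i=a_i+c$. Divide each cone $\cone{c,a_i,a_{i+1}}$ into
the unimodular cones
\[
\cone{c,b_i,b_{i+1}},\qquad \cone{b_i,b_{i+1},a_{i+1}},\qquad
\cone{b_i,a_i,a_{i+1}}.
\]
This gives a smooth complete fan $\Sigma_7$ with seven rays. Since
$b_1+b_2+b_3=2c$, we can merge the three maximal cones containing $c$ into
$\cone{b_1,b_2,b_3}$. This gives a complete simplicial fan $\Sigma_6$ with
six rays. Lifting its generators to $(a_i,0)$ and $(b_i,1)$ gives a
simplicial fan $\Sigma_6'$ in $\ZZ^4$.

\begin{proof}[Proof of the negative entries of Theorem~\ref{T1}]
Lemma~\ref{cyc} applies to $\Sigma_7$, $\Sigma_6$ and $\Sigma_6'$, and in
each case the ray generators generate the lattice. Cox's construction
gives nonquasiprojective quotients by tori of dimensions $4$, $3$ and $2$
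respectively. The first two quotients are complete, and the first action
is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(i)]
Lift $\Sigma_6$ to the lattice $N'\cong\ZZ^5$ generated by six symbols
$a_i',b_i'$ with the single relation
\[
a_1'+a_3'+2b_2'=b_1'+b_3'+2a_2' .
\]
The $a_i,b_i$ satisfy this relation, so $N'$ maps onto $\ZZ^3$ with kernel
of rank two. No cone of $\Sigma_6$ contains both $a_1$ and $b_2$, or both
$a_2$ and $b_3$. So every cone omits a vector from each side of the
relation. We can therefore assign the value $0$ to its generators and
positive values to all the others, in such a way that the relation holds.
This is \eqref{qa}.
\end{proof}

\section{Weights, and tori of dimension at most two}\label{sW}

Let $X$ and $T$ be as in Theorem~\ref{T1}. Replace $T$ by its image in
$\TT^n$, and let $r$ be the dimension of this image. If $r=0$, then
$X/T=X$ is quasiaffine, so assume $r\ge1$. Let $w_1,\dots,w_n\in\ZZ^r$ be
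the weights of the coordinates $z_1,\dots,z_n$.

A \emph{support} is a set $\{i:x_i\ne0\}$ with $x\in X$. Since $X$ is open
and $\TT^n$-invariant, every superset of a support is a support. The
orbits are the fibres of a morphism, so none has smaller dimension than
the generic orbit. Hence the weights of any support $I$ span $\RR^r$, and
\[
C_I=\Big\{\sum_{i\in I}t_iw_i:\ t_i>0\Big\}
\]
is the interior of the cone they generate. The next lemma is the standard
Gale-dual dictionary; compare \cite{BH}.

\begin{lemma}\label{dict}
\textup{(a)} Any two of the cones $C_I$ meet.

\textup{(b)} If all the $C_I$ have a common point, then $X/T$ is
quasiprojective.

\textup{(c)} If $X/T$ is complete, then some linear form $\ell$ is
positive on all the $w_i$.
\end{lemma}

\begin{proof}
(a) If $C_I\cap C_J=\emptyset$, there is a nontrivial one-parameter
subgroup $\lambda$ of $T$ whose pairings $\lambda_i$ with the $w_i$ are
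$\ge0$ on $I$ and $\le0$ on $J$. For $t\in\CC$ put
\[
x_i(t)=t^{\max(0,-\lambda_i)},\qquad y_i(t)=t^{\max(0,\lambda_i)}
\qquad(i\in I\cup J),
\]
and let the other coordinates be zero. Both curves lie in $X$, since
$x_i=1$ on $I$ and $y_i=1$ on $J$. For $t\ne0$ we have
$y(t)=\lambda(t)x(t)$. As $X/T$ is separated, $x(0)$ and $y(0)$ lie in one
orbit, so they have the same support. This forces $\lambda_i=0$ on
$I\cup J$, which is impossible because these weights span.

(b) Take a nonzero rational common point. A positive multiple $\chi$ of it
is, for every support $I$, the weight of a monomial $f_I$ involving
exactly the variables in $I$. Then $X=\bigcup_I\{f_I\ne0\}$, so $X/T$ is
the open subset $\bigcup_I D_+(f_I)$ of the quasiprojective variety
$\operatorname{Proj}\bigoplus_{k\ge0}\CC[z_1,\dots,z_n]_{k\chi}$.

(c) Otherwise the $w_i$ satisfy a nontrivial relation with nonnegative
integer coefficients. This gives a nonconstant invariant monomial.
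\end{proof}

For $r=1$ the $C_I$ are intervals in $\RR$. For $r=2$ and $X/T$ complete,
they are cones over intervals in the line $\ell=1$. Finitely many
intervals that meet pairwise have a common point. This proves the positive
entries in the first two rows of Theorem~\ref{T1}.

\section{Free actions of three-dimensional tori}\label{sKS}

It remains to treat the case where $r=3$, the action is free, and $X/T$ is
complete. We write $[a,b,c]$ for the determinant. An index used as a
vector stands for its weight.

Let $\cB$ be the set of three-element supports. They correspond to the
$\TT^n$-fixed points of $X/T$. By freeness, the weights of each member of
$\cB$ form a basis of $\ZZ^3$. For any support $J$, the quotient
$(X\cap\CC^J)/T$ is closed in $X/T$, so it is a complete toric variety of
dimension $|J|-3$. It has a fixed point, so $J$ contains a member of
$\cB$. By Lemma~\ref{dict}(b), it therefore suffices to find a point
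$\theta$ lying in $C_I$ for all $I\in\cB$.

If $|J|=4$, this toric variety is $\PP^1$, so $J$ contains exactly two
members $\{a,b,c\}$ and $\{a,b,c'\}$ of $\cB$. By Lemma~\ref{dict}(a), $c$
and $c'$ lie on the same side of the plane spanned by $a$ and $b$. Hence
$[a,b,c]=[a,b,c']$.

Put $\epsilon(a,b,c)=[a,b,c]$ if $\{a,b,c\}\in\cB$, and
$\epsilon(a,b,c)=0$ otherwise. Then for any four indices
\begin{equation}\label{coc}
\epsilon(a,b,c)=\epsilon(o,a,b)+\epsilon(o,b,c)+\epsilon(o,c,a),
\end{equation}
and \emph{at most two of the four terms are nonzero}. Indeed, the
difference of the two sides is alternating in $o,a,b,c$. So we may assume
that the indices are distinct and, unless all terms vanish, that the two
members of $\cB$ are $\{o,a,b\}$ and $\{o,a,c\}$. The identity then says
that $[o,a,b]=[o,a,c]$.

\subsection*{Step 1: an odd cycle of blocks}
We first derive from \eqref{coc} the classical odd polygon of Gale diagram
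theory \cite[\S6.3]{Gr}; compare also \cite{FF}.

\begin{lemma}\label{blocks}
The indices can be partitioned into an odd number $d\ge3$ of nonempty
blocks $V_p$, with $p$ read modulo $d$, so that the following holds. The
members of $\cB$ are exactly the triples $a\in V_p$, $b\in V_q$,
$c\in V_s$ for which the three gaps
\[
q-p,\qquad s-q,\qquad p+d-s
\]
are positive and odd. Each such triple has $[a,b,c]=1$.
\end{lemma}

\begin{proof}
Fix an index $o$ in some member of $\cB$, and draw an arrow $a\to b$
whenever $\epsilon(o,a,b)=1$. There is no path $a\to b\to c$, since it
would make at least three terms of \eqref{coc} nonzero.

The out-neighbourhoods are nested. Otherwise there are arrows $a\to b$ and
$a'\to b'$ on four distinct indices, with no other arrows among them. By
\eqref{coc}, all four triples of these indices would belong to $\cB$,
which is impossible.

Let $N_1\supsetneq\dots\supsetneq N_k$ be the nonempty out-neighbourhoods.
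Put $N_{k+1}=\emptyset$ and $d=2k+1$. For $1\le j\le k$, let $V_{2j-1}$ be
the set of indices with out-neighbourhood $N_j$, and let
$V_{2j}=N_j\setminus N_{j+1}$. The remaining indices, among them $o$, form
$V_0$. The arrows are exactly those from $V_p$ to $V_q$ with
$0\le p<q<d$, $p$ odd and $q$ even.

For $0\le p\le q\le s<d$, formula \eqref{coc} now gives
$\epsilon(a,b,c)=1$ if the parities of $p,q,s$ alternate, and
$\epsilon(a,b,c)=0$ otherwise. This proves the lemma, because both the gap
condition and the determinant are invariant under cyclic permutation.
\end{proof}

Call $(a,b)\in V_p\times V_{p+1}$ an \emph{adjacent pair} at position $p$.
Its linear form $[a,b,\,\cdot\,]$ vanishes at $a$ and $b$, and equals $1$
on $V_{p+2},V_{p+4},\dots,V_{p+d-1}$.

\subsection*{Step 2: some $\theta$ has $[a,b,\theta]>0$ for all adjacent pairs}
Take $\ell$ from Lemma~\ref{dict}(c). By Helly's theorem in the plane
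$\ell=1$, it suffices to treat three adjacent pairs $(a_i,b_i)$, $i=1,2,3$.
We must find a nonnegative combination of weights at which their three
forms are positive. Number the pairs so that their positions satisfy
$p_1\le p_2\le p_3\le p_1+d$. The three cyclic gaps between the positions
add up to $d$, so either one or all three are odd.

\smallskip
\emph{One odd gap.} Renumber cyclically so that $p_2-p_1$ and $p_3-p_2$
are even. If $p_1=p_2=p_3$, any weight from $V_{p_1+2}$ works. If
$p_2<p_3$, the three forms take the values $1,1,0$ at $a_3$. If
$p_1<p_2=p_3$, they take the values $0,1,1$ at $b_1\in V_{p_1+1+d}$. In
the last two cases, add a small positive multiple of a weight at which the
remaining form is positive.

\smallskip
\emph{Three odd gaps.} Put $(a_1',a_2',a_3')=(b_3,b_1,b_2)$. The indices
$a_1',a_1,a_2',a_2,a_3',a_3$ lie in the blocks numbered
\[
p_3+1-d\ \le\ p_1\ <\ p_1+1\ \le\ p_2\ <\ p_2+1\ \le\ p_3 ,
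\]
and each step marked $\le$ is even. By Lemma~\ref{blocks}, all eight
triples $(c_1,c_2,c_3)$ with $c_i\in\{a_i,a_i'\}$ have determinant $1$. In
other words, all principal minors of the matrix $(m_{ij})$ of
$a_1',a_2',a_3'$ in the basis $a_1,a_2,a_3$ equal $1$.

Such a matrix is unitriangular after the basis is reordered. This is a
known fact \cite[Lemma~3.3]{MP}, and in size three the proof is short. The
minors give
\[
m_{ii}=1,\qquad m_{ij}m_{ji}=0\quad(i\ne j),\qquad
m_{12}m_{23}m_{31}+m_{13}m_{32}m_{21}=0 .
\]
The last two summands have product zero, so both vanish. Hence the
directed graph of nonzero off-diagonal entries has no cycle, as required.

Let $f_1,f_2,f_3$ be a reordering of $a_1,a_2,a_3$ that makes the matrix
upper unitriangular. All eight bases, reordered in the same way, are then
upper unitriangular with respect to $f_1,f_2,f_3$. In each of them, the
vector $f_1+tf_2+t^2f_3$ has coordinates
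\[
1+O(t),\qquad t+O(t^2),\qquad t^2,
\]
and these are positive for small $t>0$. Our three forms
$[a_i,b_i,\,\cdot\,]$ are coordinate functions of the bases
$(a_1,b_1,a_3)$, $(a_1,a_2,b_2)$ and $(b_3,a_2,a_3)$, which are among the
eight. So all three are positive at this vector.

\subsection*{Step 3: this $\theta$ lies in every $C_I$ with $I\in\cB$}
For a triple $(a,b,c)$ as in Lemma~\ref{blocks}, the coordinates of
$\theta$ are $[b,c,\theta]$, $[c,a,\theta]$ and $[a,b,\theta]$. So it
suffices to prove that $[a,b,\theta]>0$ whenever $a\in V_p$, $b\in V_q$
and $q-p\in\{1,3,\dots,d-2\}$. By Step~2 we may assume $q-p\ge3$.

Choose $a^\pm\in V_{p\pm1}$ and $b^\pm\in V_{q\pm1}$.
Lemma~\ref{blocks} gives
\begin{equation}\label{ones}
[a,b,a^-]=[a,a^+,a^-]=1,\qquad [a,b,b^+]=[b^-,b,b^+]=1 .
\end{equation}
It also shows that $\{a,b,a^-\}$ and $\{a,a^+,b^-\}$ belong to $\cB$. The
form $[a,b,\,\cdot\,]$ is positive on the open cone of the first triple,
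which meets that of the second by Lemma~\ref{dict}(a). Hence at least one
of the numbers
\[
\mu=[a,b,a^+],\qquad \nu=[a,b,b^-]
\]
is positive. Expand $b$ in the basis $a,a^+,a^-$, and $a$ in the basis
$b^-,b,b^+$. By \eqref{ones},
\[
b\equiv a^+-\mu a^-\pmod{\RR a},\qquad
a\equiv b^--\nu b^+\pmod{\RR b}.
\]
Therefore
\[
[a,b,\theta]=[a,a^+,\theta]+\mu\,[a^-,a,\theta]
            =[b^-,b,\theta]+\nu\,[b,b^+,\theta].
\]
The four determinants in these two expressions come from adjacent pairs,
so they are positive. Since $\mu>0$ or $\nu>0$, we get $[a,b,\theta]>0$.
This completes the proof of Theorem~\ref{T1}. \qed

\end{document}
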